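\documentclass[oneside,leqno,a4paper]{amsart}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator*{\esslim}{ess\,lim}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
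\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Strong traces with diffusion and heterogeneous flux]
{Strong traces for stochastic conservation laws\\
with degenerate diffusion and heterogeneous flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain strong traces in time for stochastic degenerate
parabolic--hyperbolic equations, with no initial datum and no nondegeneracy
condition. The flux and the diffusion function need only be continuous, the
noise coefficients need no continuity, the solution may be unbounded, and its
entropy production may change sign. Outside a single null set, the traces exist
from both sides at every time, so bounded kinetic solutions have strongly
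continuous paths. The coefficients may depend on $(t,x)$ if the symbol has
constant strength. For first-order equations in one space dimension this
condition can be dropped. In two dimensions it cannot: we construct a
$C^\infty$ flux $f(t,u)$ and a bounded weak solution with finite entropy
production that has no strong initial trace. The proofs use no blow-up, no
H-measures and no induction on the dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the behavior in time of solutions to
\begin{equation}\label{eq:spde}
du+\diver_x f(t,x,u)\,dt
=D_x^2:A(t,x,u)\,dt+\sum_{\ell\geq1}b_\ell(t,x,u)\,dW_\ell(t)
\quad\text{in }(0,T)\times\cO,
\end{equation}
where $\cO\subset\R^d$ is open and the symmetric matrix $A$ is nondecreasing in
$u$. The solution is given only in the open cylinder. We ask whether the
equation by itself makes $u(t)$ converge strongly as $t\downarrow0$.

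Erceg, Karlsen, Konatar and Mitrovi\'c \cite{EKKM} proved that it does, without
any nondegeneracy condition, for bounded kinetic solutions when $A=0$, $f=f(u)$
is $C^1$, and the $b_\ell$ are $C^1$ in $(x,u)$. Theorem~\ref{thm:main} contains
their theorem and extends it in three directions.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \emph{The equation.} Anisotropic degenerate diffusion is allowed, $f$ and
$A$ are merely continuous, and the $b_\ell$ are merely Borel. Dependence of $f$
and $A$ on $(t,x)$ is allowed under a constant strength condition. If $d=1$ and
$A=0$, it suffices that $f$ have bounded variation in $x$.
\item \emph{The solution.} It may be unbounded. Its entropy production may have
either sign and need not have any moments.
\item \emph{The conclusion.} Almost surely, strong traces exist from both sides
at all times. In particular, bounded kinetic solutions satisfy, for
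$1\leq r<\infty$ and $K\Subset\cO$,
\[
u\in C\bigl([0,T];L^r_\loc(\cO)\bigr)\quad\text{a.s.},\qquad
\lim_{\delta\downarrow0}\E\sup_{0<t<\delta}\int_K\abs{u(t)-u_0}^r\,dx=0 .
\]
\end{enumerate}

In the deterministic theory, Vasseur \cite{Vasseur} established strong traces
for nondegenerate fluxes. Panov \cite{Panov05,Panov07} removed nondegeneracy for
$f=f(u)$ and admitted entropy productions of either sign. Erceg and Mitrovi\'c
\cite{EM} treated anisotropic diffusion with $f=f(u)$ and $A=A(u)$ of class
$C^1$. For stochastic equations, traces on the spatial boundary were obtained in
\cite{FridA,FridB}; we do not consider those here.

For coefficients depending on $(t,x)$, the results known to us require
nondegeneracy \cite{NPS}, or a change of variables that removes the
heterogeneity in the degenerate directions \cite{AM}. Whether entropy solutions
have strong initial traces for a general flux $f(t,x,u)$ of class $C^1$ is
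recorded as an open problem in \cite[Section~1]{EM}. Theorem~\ref{thm:main}
answers it affirmatively for $d=1$ and fluxes that are $C^1$ up to $t=0$. For
$d\geq2$, Theorem~\ref{thm:counter} gives a negative answer in the class of weak
solutions with finite entropy production, for a smooth flux independent of $x$.
Failure for rough fluxes was known \cite{NPS}. Our example is not an entropy
solution, and we do not decide the problem for entropy solutions when $d\geq2$.
The example shows that a positive answer would have to use the sign of the
entropy production.

The weak trace of a solution is a Young measure $\nu_x$, and the task is to show
that it is a Dirac mass. As in Panov's work, we localize to an interval
$I=[\lambda_-,\lambda_+]$ of values of $u$. We then choose finitely many
entropies by maximizing a determinant, as in Auerbach's lemma. Their balance
laws form an overdetermined linear system for one function of $u$, with errors
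supported in $\{u\in I\}$. We invert this system by products of Markov
resolvents, with constants that do not depend on its degeneracy. An $L^2+L^1$
splitting of the kind used in velocity averaging \cite{LPT} then gives
\begin{equation}\label{eq:gap}
\nu_x([-\infty,\lambda_-])\,\nu_x([\lambda_+,\infty])
\leq C_d\,\nu_x(I)^{1/2}.
\end{equation}
Only Dirac masses satisfy this for all $I$.

In one dimension we use instead that regions of high and low values cannot
cross. This is expressed by an interaction functional, related to those in
\cite{GP} but written in a mass coordinate. The counterexample refines a pattern
on a sequence of time intervals, as in Depauw's construction \cite{Depauw}. The
refinement is produced by the dependence of the flux on $u$, since there is no
dependence on $x$.

Section~\ref{sec:framework} gives the definitions and the two theorems, and
Section~\ref{sec:weak} constructs the weak traces. Section~\ref{sec:resolvent}
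proves the resolvent estimate. The weak traces are identified in
Section~\ref{sec:strength} under constant strength and in Section~\ref{sec:oned}
in one dimension. Section~\ref{sec:measurability} completes the proof of
Theorem~\ref{thm:main}, and Section~\ref{sec:counter} contains the
counterexample.

\section{Stochastic and entropy framework}\label{sec:framework}

\subsection{Coefficients and notation}

We fix a probability space $(\Omega,\cF,\mathbb P)$ with a complete
right-continuous filtration $(\cF_t)$ and independent $(\cF_t)$-Wiener processes
$W_\ell$. We write $y=(t,x)$ and $\Rb=[-\infty,\infty]$.

\begin{assumption}\label{ass:coeff}
The functions $f$, $A$ and $b_\ell$ are Borel on $[0,T]\times\cO\times\R$, with
values in $\R^d$, the symmetric matrices $\mathrm{Sym}_d$, and $\R$. The maps
$f(y,\cdot)$ and $A(y,\cdot)$ are continuous, and $A(y,\cdot)$ is nondecreasing
in the sense of quadratic forms. For every compact $K\subset\cO$ and every
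$R>0$, the function $\abs f+\abs A+\sum_\ell b_\ell^2$ is bounded on
$(0,T)\times K\times[-R,R]$ by an integrable function of $y$.
\end{assumption}

Let $\mathbb V=\R\times\R^d\times\mathrm{Sym}_d$. For a $\mathbb V$-valued
function $Y=(Y^0,Y^1,Y^2)$ and a vector $e=(\alpha,c,B)\in\mathbb V$, put
\[
\cL Y=\partial_tY^0+\diver_xY^1-D_x^2:Y^2,
\qquad
P_e(\tau,\xi)=i(\alpha\tau+c\cdot\xi)+\xi\cdot B\xi .
\]
Thus $P_e$ is the symbol of $z\mapsto\cL(ze)$. Set
$\Lambda(y,r)=(r,f(y,r),A(y,r))$ and, for $\psi\in C_c^\infty(\R)$,
\begin{equation}\label{eq:Lambda}
\Lambda_\psi(y,r)=\bigl(w_\psi(r),f_\psi(y,r),A_\psi(y,r)\bigr)
:=\int_{-\infty}^r\psi'(k)\bigl(\Lambda(y,r)-\Lambda(y,k)\bigr)\,dk .
\end{equation}
This is the Stieltjes integral $\int_{-\infty}^r\psi\,d\Lambda(y,\cdot)$. In
particular $w_\psi'=\psi$, and $A_\psi\geq0$ if $\psi\geq0$. The function
$\Lambda_\psi(y,\cdot)$ vanishes to the left of $\supp\psi$. To the right it is
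constant, with value $\Lambda_\psi(y,\infty)$.

\subsection{Quasi-solutions}

Let $\mathfrak M$ be the set of signed Radon measures on $(0,T)\times\cO$ with
finite variation on $(0,T)\times K$ for every compact $K\subset\cO$. For
predictable $u$, Assumption~\ref{ass:coeff} makes
\[
\mathscr M_\psi(t)=\sum_{\ell\geq1}\int_0^t
\psi(u(s,\cdot))\,b_\ell(s,\cdot,u(s,\cdot))\,dW_\ell(s)
\]
a continuous $L^2_\loc(\cO)$-valued martingale on $[0,T]$.

\begin{definition}[Quasi-solution]\label{def:quasi}
A function $u:\Omega\times(0,T)\times\cO\to\R$, measurable for the product of
the predictable and Borel sigma-fields, is a quasi-solution of \eqref{eq:spde}
if for every $\psi\in C_c^\infty(\R)$, almost surely,
\begin{equation}\label{eq:quasi}
\mu_\psi:=\cL\bigl[\Lambda_\psi(\cdot,u)\bigr]-\partial_t\mathscr M_\psi
\in\mathfrak M .
\end{equation}
\end{definition}

\begin{remark}\label{rem:examples}
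Kinetic solutions in the sense of \cite{EKKM} are quasi-solutions. Testing the
kinetic equation with $\varphi(t,x)\psi(\lambda)$ gives \eqref{eq:quasi} with
\[
\mu_\psi=\tfrac12\psi'(u)\sum_\ell b_\ell(\cdot,u)^2
-\int\psi'(\lambda)\,m(\cdot,d\lambda),
\]
where $m$ is the kinetic measure. The same formula holds for the kinetic
solutions with diffusion of \cite{DHV}.

For $b_\ell=0$, the quasi-solutions of \cite{EM} satisfy \eqref{eq:quasi} after
integration of their Kruzhkov identities against $\psi'(k)$. So do bounded
Kruzhkov entropy solutions when $A=0$ and $f\in C^1([0,T]\times\cO\times\R)$.
Indeed, their dissipation measures $m_k$ are nonnegative. Testing with
$\theta(t)\chi(x)$, where $\theta\uparrow1$ has total variation $2$, therefore
bounds $m_k((0,T)\times K)$ locally uniformly in $k$.
\end{remark}

\subsection{Main results}

For a compact interval $I$ of positive length, define the strength of the
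equation on $I$ at the point $y$ by
\[
S_I(y;\tau,\xi)=1+\sup_{r,r'\in I}
\bigl|P_{\Lambda(y,r)-\Lambda(y,r')}(\tau,\xi)\bigr| .
\]
The first alternative below adapts H\"ormander's notion of constant strength
\cite[Chapter~XIII]{Hormander}.

\begin{assumption}\label{ass:structure}
One of the following conditions holds.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item The functions $f$ and $A$ are jointly continuous. For every $I$ and all
$y,y'\in[0,T]\times\cO$ there is $C$ with $S_I(y;\cdot)\leq CS_I(y';\cdot)$.
\item We have $d=1$, $A=0$, and $\partial_xf_\psi(\cdot,\infty)\in\mathfrak M$
for every $\psi\in C_c^\infty(\R)$.
\end{enumerate}
\end{assumption}

Condition (A) holds for \emph{all} continuous $f(u)$ and all continuous
nondecreasing $A(u)$. It persists if $A(u)$ is multiplied by a positive
continuous function of $(t,x)$. It also holds if $A=0$, $f$ is continuous, and
no function $r\mapsto\tau r+\xi\cdot f(y,r)$ with $(\tau,\xi)\neq0$ is constant
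on an interval, since then $S_I$ is comparable to $1+\abs\tau+\abs\xi$.
For $d=1$ and $A=0$, condition (B) holds for every $C^1$ flux. More generally,
it holds if $f(\cdot,k)$ is locally in $L^1_tBV_x$ up to $t=0$ and $t=T$,
locally uniformly in $k$.

Since $u$ may be unbounded, we first express convergence through $\arctan u$,
which amounts to local convergence in measure.

\begin{theorem}[Strong traces]\label{thm:main}
Under Assumptions~\ref{ass:coeff} and~\ref{ass:structure}, let $u$ be a
quasi-solution of \eqref{eq:spde}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is an event $\Omega_0$ of probability one such that, for every
$\omega\in\Omega_0$ and every $t_0\in[0,T)$, some measurable
$u(t_0+):\cO\to\Rb$ satisfies
\begin{equation}\label{eq:strong}
\esslim_{t\downarrow t_0}\int_K\abs{\arctan u(t,x)-\arctan u(t_0+,x)}\,dx=0
\quad\text{for all }K\Subset\cO .
\end{equation}
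Left traces $u(t_0-)$ exist in the same sense for every $t_0\in(0,T]$. The trace
$u(0+)$ has an $\cF_0\otimes\cB(\cO)$-measurable version $u_0$, unique up to
null sets.

\item Let $1\leq r<p\leq\infty$ and $N_K=\esssup_t\norm{u(t)}_{L^p(K)}$. On
$\Omega_0\cap\{N_K<\infty\}$, all traces belong to $L^p(K)$ and are attained in
$L^r(K)$. If $\E N_K^s<\infty$ for some $s>0$, then
\[
\lim_{\delta\downarrow0}\E\esssup_{0<t<\delta}\norm{u(t)-u_0}_{L^r(K)}^s=0 .
\]

\item Suppose that, almost surely, $N_K<\infty$ for all $K$, and
$t\mapsto\int u(t)\phi\,dx$ has a continuous representative for all
$\phi\in C_c^\infty(\cO)$. Then, almost surely, $u$ has a representative in
$C([0,T];L^r_\loc(\cO))$.
\end{enumerate}
\end{theorem}

Part (iii) applies to the bounded kinetic solutions of \cite{EKKM}. There
$\abs u\leq M$ and $m$ is supported in $\{\abs\lambda\leq M\}$, so $\mu_\psi=0$
when $\psi=1$ near $[-M,M]$.

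The second theorem shows that Assumption~\ref{ass:structure} cannot be omitted.

\begin{theorem}[Failure for a smooth time-dependent flux]\label{thm:counter}
There are $f\in C^\infty([0,1]\times\R;\R^2)$ and a bounded weak solution
$u\in C((0,1];L^1(\T^2))$ of $\partial_tu+\diver_xf(t,u)=0$ with the following
properties. The distributions
\begin{equation}\label{eq:mk}
m_k=-\partial_t(u-k)^+-\diver_x\bigl[\1_{\{u>k\}}(f(t,u)-f(t,k))\bigr]
\end{equation}
are measures for almost every $k$, and
$\int_\R\abs{m_k}((0,1)\times\T^2)\,dk<\infty$. Hence the periodic extension of
$u$ is a quasi-solution. However, $u(t)$ has no strong essential limit in
$L^1(\T^2)$ as $t\downarrow0$.
\end{theorem}

Adding dummy variables gives such an example in every dimension $d\geq2$.

\section{The weak traces}\label{sec:weak}

Let $\varrho_\varepsilon$ be an even standard mollifier. We use
\eqref{eq:quasi} only for the countable family
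\[
\Psi=\bigl\{\1_{(a,b)}*\varrho_\varepsilon:\ a<b\text{ and }\varepsilon>0
\text{ rational}\bigr\}.
\]
Its members satisfy $0\leq\psi\leq1$ and $\int\abs{\psi'}\leq2$. Integrating
$(\psi^2)'=2\psi\psi'$ from either end gives
\begin{equation}\label{eq:psi-square}
\psi^2\leq2\norm{\psi'}_\infty\min\{w_\psi,\ w_\psi(\infty)-w_\psi\}.
\end{equation}
Let $\Omega_1$ be an event of probability one on which, for all $\psi\in\Psi$,
the path $\mathscr M_\psi$ is continuous and \eqref{eq:quasi} holds.

\begin{lemma}[Pathwise weak traces]\label{lem:weak}
Let $\omega\in\Omega_1$. At every $t_0$, and from each side on which $u$ is
defined, there is a measurable family $(\nu_x)_{x\in\cO}$ of probability
measures on $\Rb$ such that the one-sided limits satisfy
\begin{equation}\label{eq:weak}
\esslim_{t\to t_0\pm}\int\Theta(u(t,x))\phi(x)\,dx
=\int\langle\nu_x,\Theta\rangle\phi(x)\,dx
\end{equation}
for all $\Theta\in C(\Rb)$ and $\phi\in L^1(\cO)$. If $\nu_x=\delta_{v(x)}$ for
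almost every $x$, then $v$ is a strong trace in the sense of \eqref{eq:strong}.
\end{lemma}

\begin{proof}
For $\psi\in\Psi$ and $\phi\in C_c^\infty(\cO)$, the derivative of
$t\mapsto\int(w_\psi(u)-\mathscr M_\psi)\phi\,dx$ is a finite measure on
$(0,T)$, by \eqref{eq:quasi}. Hence the limit in \eqref{eq:weak} exists for
$\Theta=w_\psi$. The constants and the $w_\psi$ span a dense subspace of
$C(\Rb)$, so the limit exists for all $\Theta$ and all $\phi\in L^1$. It defines
a positive linear map $C(\Rb)\to L^\infty(\cO)$ that preserves constants. Since
$C(\Rb)$ is separable, the Riesz theorem represents this map by a family
$(\nu_x)$. For the last assertion, expand $\int_K(\arctan u(t)-\arctan v)^2dx$
and apply \eqref{eq:weak} to $\arctan$ and $\arctan^2$.
\end{proof}

We call these families the \emph{weak traces} of $u$. By the Lebesgue
differentiation theorem, at almost every $t_0$ both weak traces equal
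$\delta_{u(t_0,x)}$.

\section{A resolvent estimate}\label{sec:resolvent}

This section is deterministic. Fix $e_j=(\alpha_j,c_j,B_j)\in\mathbb V$,
$1\leq j\leq n$, with $B_j\geq0$ and $\alpha_1=1$. On $\R^{1+d}$, put
\[
L_jz=\cL(ze_j),\qquad
\fp=\max_j\abs{P_{e_j}},\qquad
T_sz(t,x)=z(t+s,x+sc_1).
\]
The operators $L_j$ may have common characteristic directions. The next lemma
inverts them jointly, with constants independent of the $e_j$.

\begin{lemma}[Joint resolvent]\label{lem:resolvent}
For every $\delta>0$ there are nonnegative measures $\mathcal K_j$ on
$\R^{1+d}$, each of mass at most $\delta$, whose Fourier transforms $k_j$
satisfy
\begin{equation}\label{eq:resolvent}
\sum_{j=1}^nk_j\,(P_{e_j}+\delta^{-1})=1,
\qquad
\abs{k_j}\leq\frac{5}{\fp+\delta^{-1}} .
\end{equation}
\end{lemma}

\begin{proof}
Put $q_j=P_{e_j}+\delta^{-1}$. For $r\geq0$, the function $\exp(-rP_{e_j})$ is
the Fourier transform of a possibly degenerate Gaussian probability measure.
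Hence
\[
(1+rq_j)^{-1}=\int_0^\infty\exp(-s-srq_j)\,ds
\]
is the transform of a nonnegative measure of mass $(1+r/\delta)^{-1}$. Define
\[
\Phi_r=\prod_{i=1}^n(1+rq_i)^{-2},\qquad
k_j=2\int_0^\infty(1+rq_j)^{-1}\Phi_r\,dr .
\]
Then $k_j$ is the transform of a nonnegative measure of mass
$2\int_0^\infty(1+r/\delta)^{-2n-1}dr=\delta/n$. Moreover,
$\sum_jk_jq_j=-\int_0^\infty\partial_r\Phi_r\,dr=1$.

Since $\operatorname{Re}P_{e_i}\geq0$, we have
$\abs{1+rq_i}^2\geq1+r^2\abs{q_i}^2$ and
$\abs{q_i}^2\geq\abs{P_{e_i}}^2+\delta^{-2}$. Keeping only the factor of
$\Phi_r$ with the largest $\abs{q_i}$, we get
$\abs{k_j}\leq\pi/\max_i\abs{q_i}\leq\pi\sqrt2/(\fp+\delta^{-1})$.
\end{proof}

Write $\norm F_\delta=\norm{\widehat F/(\fp+\delta^{-1})}_{L^2}$, normalized by
Plancherel's theorem, and $\norm m$ for the total variation of a measure.

\begin{lemma}[Translation estimate]\label{lem:translation}
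Let $z\in L^2(\R^{1+d})$ satisfy $\abs z\leq1$ and
\[
L_jz=F_j+H_j+m_j,\qquad1\leq j\leq n,
\]
where $\norm{F_j}_\delta<\infty$, $H_j\in L^2$, and $m_j$ is a finite measure.
Then, for $s>0$,
\begin{equation}\label{eq:translation}
\norm{T_sz-z}_2^2\leq C_n\Bigl(\frac{s^2}{\delta^2}\norm z_2^2
+\sum_{j=1}^n\bigl(\norm{F_j}_\delta^2+s^2\norm{H_j}_2^2
+\delta\norm{m_j}\bigr)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:resolvent}, $T_sz-z=z'+z''$, where
\[
z'=(T_s-1)\sum_j\mathcal K_j*(F_j+H_j+z/\delta),\qquad
z''=(T_s-1)\sum_j\mathcal K_j*m_j .
\]
The symbol of $T_s-1$ is bounded by $\min\{2,s\fp\}$, because
$\tau+c_1\cdot\xi=\operatorname{Im}P_{e_1}$. Therefore
\[
\norm{z'}_2\leq5\sum_j\bigl(2\norm{F_j}_\delta+s\norm{H_j}_2
+s\delta^{-1}\norm z_2\bigr).
\]
The measure $z''$ is a difference of $L^2$ functions. It is thus a function,
with $\norm{z''}_1\leq2\delta\sum_j\norm{m_j}$. Now use
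$\norm{T_sz-z}_2^2\leq\norm{T_sz-z}_2\norm{z'}_2+2\norm{z''}_1$ and Young's
inequality.
\end{proof}

\section{Identification of the weak traces under constant strength}
\label{sec:strength}

Throughout this section we assume (A), and $I=[\lambda_-,\lambda_+]$ has
rational endpoints $\lambda_-<\lambda_+$.

\subsection{Removal of the noise}

The linear space
\[
\mathbb W_I=\bigl\{e\in\mathbb V:\ \abs{P_e}\leq C\,S_I(y;\cdot)
\text{ for some }C\bigr\}
\]
does not depend on $y$, by (A). It contains $\Lambda(y,r)-\Lambda(y,r')$ for all
$y$ and all $r,r'\in I$. By \eqref{eq:Lambda}, it then contains every value of
$\Lambda_\psi$ when $\supp\psi\subset I$. Together with $(\alpha,c,B)$ it
contains $(\alpha,c,0)$. We can therefore fix a deterministic $c_I\in\R^d$ with
$(1,c_I,0)\in\mathbb W_I$.

For $\psi\in\Psi$ and $K$ in a countable compact exhaustion of $\cO$, put
$\beta_\ell=\1_K\psi(u)b_\ell(\cdot,u)$ and
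\[
\widetilde{\mathscr N}(t)=\sum_\ell\int_0^t\beta_\ell(s,\cdot+sc_I)\,dW_\ell(s),
\qquad
\mathscr N(t,x)=\widetilde{\mathscr N}(t,x-tc_I).
\]
Almost surely, $\mathscr N\in C([0,T];L^2(\R^d))$ and
\begin{equation}\label{eq:noise}
(\partial_t+c_I\cdot\nabla)\mathscr N=\partial_t(\1_K\mathscr M_\psi)
\quad\text{in }\mathcal D'((0,T)\times\R^d).
\end{equation}
Indeed, by stochastic integration by parts, both sides applied to a test
function $\varphi$ equal $\sum_\ell\int\langle\beta_\ell,\varphi\rangle dW_\ell$
almost surely. A countable dense set of $\varphi$ suffices. Let
$\Omega_2\subset\Omega_1$ be an event of probability one on which this holds for
the countably many triples $(\psi,I,K)$. The rest of the section is pathwise.

\subsection{The choice of entropies}

The following choice replaces the reduction of dimension.

\begin{lemma}[Adapted entropies]\label{lem:basis}
For every $y_0$ and $I$ there are $n\leq\dim\mathbb V$ and
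$\psi_1,\dots,\psi_n\in\Psi$, supported in $I$, such that the vectors
$e_j=\Lambda_{\psi_j}(y_0,\infty)$ are linearly independent and
\begin{equation}\label{eq:basis}
S_I(y_0;\cdot)\leq1+2\sum_j\abs{P_{e_j}},\qquad
\Lambda_{\psi_i}(y_0,r)=\sum_ja_{ij}(r)e_j\quad\text{with }\abs{a_{ij}}\leq4 .
\end{equation}
\end{lemma}

\begin{proof}
The set $D=\{\Lambda(y_0,r)-\Lambda(y_0,r'):r,r'\in I,\ r'\leq r\}$ is compact.
Let $V$ be its span and $n=\dim V$. Choose $d_1,\dots,d_n\in D$ maximizing the
absolute value of their determinant in $V$. By Cramer's rule, every element of
$D$ has coordinates in $[-1,1]$ in this basis.

For $\psi=\1_{(a,b)}*\varrho_\varepsilon$ supported in $I$, the vector
\[
\Lambda_\psi(y_0,\infty)=(\varrho_\varepsilon*\Lambda(y_0,\cdot))(b)
-(\varrho_\varepsilon*\Lambda(y_0,\cdot))(a)
\]
belongs to $V$. By continuity, we can choose $\psi_j$ so that $e_j$ is as close
to $d_j$ as we wish. Then $(e_j)$ is a basis of $V$ in which the elements of $D$
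have coordinates in $[-2,2]$. This gives the first assertion. The second follows
from \eqref{eq:Lambda} and $\int\abs{\psi_i'}\leq2$ for $r\in I$, and
$\Lambda_{\psi_i}(y_0,\cdot)$ is constant on each side of $I$.
\end{proof}

\subsection{The inequality for the weak trace}

We apply Lemma~\ref{lem:translation} to a function that jumps across $t=t_0$.
The size of the jump controls the variance of the weak trace.

\begin{proposition}[Weak traces are Dirac masses]\label{prop:strength}
Let $\omega\in\Omega_2$ and let $(\nu_x)$ be any weak trace of $u$. For almost
every $x$, inequality \eqref{eq:gap} holds for all rational
$\lambda_-<\lambda_+$, and $\nu_x$ is a Dirac mass.
\end{proposition}

\begin{proof}
Translate time so that the trace is taken at $t_0=0$, from the side $\pm t>0$.
Fix $I$ and put
\[
\gamma(x)=\nu_x(I),\qquad
\Pi(x)=\nu_x([-\infty,\lambda_-])\,\nu_x([\lambda_+,\infty]).
\]
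Let $x_0$ be a Lebesgue point of both functions, and let $y_0=(0,x_0)$. Below,
$C$ depends only on $d$, while $C_0$ may depend on $y_0$ and $I$.

\emph{Step 1: the linear system.}
Take $\psi_j$ and $e_j=(\alpha_j,c_j,B_j)$ from Lemma~\ref{lem:basis}. Then
$\alpha_j>0$ and $B_j\geq0$. After reordering the $\psi_j$ and multiplying them
by a common constant, we may assume $\alpha_j\leq\alpha_1=1$. This leaves the
bound on the $a_{ij}$ unchanged. We use the notation of
Section~\ref{sec:resolvent} for these vectors.

Let $\mathbb H\subset\R^d$ be spanned by the ranges of the matrices $B\geq0$
that occur as last components of elements of $\mathbb W_I$. By
\eqref{eq:basis}, the inequality $\abs{B\xi}^2\leq\abs B\,\xi\cdot B\xi$, and
finite dimensionality,
\begin{equation}\label{eq:domination}
\abs{P_e}\leq C_0\abs e(1+\fp)\quad(e\in\mathbb W_I),\qquad
\abs{h\cdot\xi}\leq C_0\abs h(1+\fp)^{1/2}\quad(h\in\mathbb H).
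\end{equation}

The function $\Theta=w_{\psi_1}$ equals $0$ on $[-\infty,\lambda_-]$ and $1$ on
$[\lambda_+,\infty]$. The same holds for $a_{ii}$, while $a_{ij}$ vanishes on
both sets if $i\neq j$. Hence $R_{ij}=a_{ij}-\Theta\delta_{ij}$ satisfies
$\abs{R_{ij}}\leq5\cdot\1_I$.

Let $\mathsf B$ be the ball of small radius $\rho$ about $x_0$, contained in a
set $K$ of the exhaustion. Let $\mathscr N_i$ be the process in \eqref{eq:noise}
for $\psi_i$. Subtracting $\mathscr N_i(0,x-tc_I)$ preserves \eqref{eq:noise},
so we may assume that $\norm{\mathscr N_i(t)}_2\to0$ as $t\to0$. The function
\[
Y_i=\Lambda_{\psi_i}(\cdot,u)-\mathscr N_i\,(1,c_I,0)
\]
satisfies $\cL Y_i=\mu_{\psi_i}$ for $x\in\mathsf B$. Moreover,
\begin{equation}\label{eq:decomposition}
Y_i=\Theta(u)e_i+\sum_jR_{ij}(u)e_j+E_i,\qquad
E_i\in\mathbb W_I,\qquad
\abs{E_i}\leq\epsilon_\rho+C_0\abs{\mathscr N_i}
\end{equation}
for $x\in\mathsf B$ and $\abs t<\rho$. Here $\epsilon_\rho\to0$ as $\rho\to0$,
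by the continuity of $f$ and $A$.

\emph{Step 2: localization.}
Let $\chi,g\in C_c^\infty(\mathsf B)$ take values in $[0,1]$. For small
$\delta\leq1$, let $\Sigma_\delta=\{0<\pm t<\delta\}$ and put
\[
\theta(t)=(1-\abs t/\delta)\1_{\Sigma_\delta},\qquad
z=\theta\,(\chi\Theta(u)-g).
\]
Then $\abs z\leq1$ and $\norm z_2^2\leq\delta\abs{\mathsf B}$. Apply $\cL$ to
$\theta(\chi Y_i-ge_i)$ and use \eqref{eq:decomposition}. We obtain
$L_iz=F_i+H_i+m_i$ on $\R^{1+d}$, with
\begin{align*}
F_i&=-\sum_jL_j\bigl(\theta\chi R_{ij}(u)\bigr)-\cL(\theta\chi E_i)
-2\diver_x(\theta Y_i^2\nabla\chi),\\
H_i&=\mp\delta^{-1}\1_{\Sigma_\delta}(\chi Y_i^0-\alpha_ig),\\
m_i&=\theta\bigl(\chi\mu_{\psi_i}+Y_i^1\cdot\nabla\chi+Y_i^2:D^2\chi-L_ig\bigr)
\pm\delta_{t=0}\otimes\bigl(\chi\langle\nu_x,w_{\psi_i}\rangle-\alpha_ig\bigr).
\end{align*}
The last term is justified by approximating $\theta$ by Lipschitz functions
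vanishing near $t=0$. It uses \eqref{eq:weak} and $\mathscr N_i(0)=0$.

\emph{Step 3: the limit $\delta\to0$.}
The field $Y_i^2\nabla\chi=A_{\psi_i}(\cdot,u)\nabla\chi$ is bounded and takes
values in $\mathbb H$. By \eqref{eq:domination} and
$(1+\fp)^{1/2}\leq\delta^{1/2}(\fp+\delta^{-1})$,
\[
\norm{F_i}_\delta\leq\sum_j\norm{\theta\chi R_{ij}(u)}_2
+CC_0\norm{\theta\chi E_i}_2
+CC_0\delta^{1/2}\norm{\theta Y_i^2\nabla\chi}_2 .
\]
The last term is $O(\delta)$. Since $\1_I$ is a decreasing limit of continuous
functions, \eqref{eq:weak} and \eqref{eq:decomposition} give
\[
\limsup_{\delta\to0}\delta^{-1}\norm{F_i}_\delta^2
\leq C\int_{\mathsf B}\gamma\,dx+CC_0^2\epsilon_\rho^2\abs{\mathsf B},
\qquad
\limsup_{\delta\to0}\delta\norm{H_i}_2^2\leq\abs{\mathsf B}.
\]
The first part of $m_i$ is $\theta$ times a fixed finite measure. Its variation
tends to zero because the open strips $\Sigma_\delta$ decrease to the empty set.
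Since $\abs{w_{\psi_i}-\alpha_i\Theta}\leq\1_I$,
\[
\limsup_{\delta\to0}\norm{m_i}
\leq\int_{\mathsf B}\gamma\,dx+\norm{\chi\langle\nu,\Theta\rangle-g}_1 .
\]

Take $s=\eta\delta$ with $0<\eta\leq\frac12$. On the strip $-s<t<0$, one of the
functions $z$ and $T_sz$ vanishes. Hence
$\norm{T_sz-z}_2^2\geq\int_{\Sigma_s}z^2$, and \eqref{eq:weak} gives
\[
\liminf_{\delta\to0}\delta^{-1}\norm{T_sz-z}_2^2
\geq\frac\eta4\int\bigl\langle\nu_x,(\chi(x)\Theta-g(x))^2\bigr\rangle dx
\geq\frac\eta4\int\chi^2\,\Pi\,dx .
\]
The last step holds because the variance of $\Theta$ under $\nu_x$ equals
$\frac12\iint(\Theta(r)-\Theta(r'))^2d\nu_xd\nu_x$, which is at least $\Pi(x)$.

\emph{Step 4: conclusion.}
Divide \eqref{eq:translation} by $\delta$ and let $\delta\to0$. Then let
$g\to\chi\langle\nu,\Theta\rangle$ in $L^1$, and afterwards
$\chi\uparrow\1_{\mathsf B}$. This yields
\[
\eta\int_{\mathsf B}\Pi\,dx\leq C\int_{\mathsf B}\gamma\,dx
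+C\bigl(\eta^2+C_0^2\epsilon_\rho^2\bigr)\abs{\mathsf B}.
\]
Dividing by $\abs{\mathsf B}$ and letting $\rho\to0$, we find
$\eta\,\Pi(x_0)\leq C(\gamma(x_0)+\eta^2)$. Choose
$\eta=\frac12\gamma(x_0)^{1/2}$, or let $\eta\to0$ if $\gamma(x_0)=0$. This
proves \eqref{eq:gap}.

For almost every $x$, \eqref{eq:gap} now holds for all rational intervals. If
$\lambda\in\R$ is not an atom of $\nu_x$, shrinking $I$ to $\lambda$ gives
$\nu_x([-\infty,\lambda))\in\{0,1\}$. Such $\lambda$ are dense, so $\nu_x$ is a
Dirac mass.
\end{proof}

\section{Identification of the weak traces in one dimension}\label{sec:oned}

\subsection{An interaction functional}

Let $U$ be a bounded open interval and $\kappa>0$. For
$X=(\rho,\sigma)\in L^2(U)^2$, write $n=\rho+\sigma$ and define
\[
Q_\kappa(X)=\frac1\kappa\iint_{x<x'}\rho(x)\sigma(x')
\exp\Bigl(-\frac1\kappa\int_x^{x'}n\Bigr)\,dx\,dx' .
\]
This functional is smooth on $L^2(U)^2$, and each of its derivatives is bounded
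on bounded sets. In the next lemma, $0/0=0$.

\begin{lemma}[Properties of the functional]\label{lem:functional}
Let $\rho,\sigma\geq0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There are functions $\vartheta,\zeta:U\to[0,1]$ such that
\[
DQ_\kappa(X)=\bigl(\zeta(1-\vartheta),\,\vartheta(1-\zeta)\bigr),\qquad
Q_\kappa(X)=\int\rho\zeta=\int\sigma\vartheta .
\]
\item For $J=(J_1,J_2)\in C_c^1(U)^2$, we have
$\abs{DQ_\kappa(X)\,\partial_xJ}\leq\kappa^{-1}\int\abs{\rho J_2-\sigma J_1}$.
\item For $\beta\in L^2(U)^2$, we have
$\abs{D^2Q_\kappa(X)(\beta,\beta)}\leq2\int\abs\beta^2/n$.
\item As $\kappa\to0$, $Q_\kappa(X)\to Q_0(X):=\int\rho\sigma/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\vartheta$ and $\zeta$ solve
\begin{equation}\label{eq:ode}
\kappa\vartheta'+n\vartheta=\rho,\qquad-\kappa\zeta'+n\zeta=\sigma,
\end{equation}
with $\vartheta=0$ at the left end of $U$ and $\zeta=0$ at the right end. Their
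explicit exponential formulas show that they take values in $[0,1]$ and that
$Q_\kappa=\int\rho\zeta=\int\sigma\vartheta$. Differentiating the three factors
in the integrand of $Q_\kappa$ gives
\[
DQ_\kappa(X)\beta=\int\zeta\beta_1+\vartheta\beta_2
-\vartheta\zeta(\beta_1+\beta_2).
\]
This is (a). From \eqref{eq:ode},
\[
\kappa\bigl(\zeta(1-\vartheta)\bigr)'=-\sigma(1-\vartheta-\zeta),\qquad
\kappa\bigl(\vartheta(1-\zeta)\bigr)'=\rho(1-\vartheta-\zeta).
\]
Integration by parts proves (b).

Let $\dot\vartheta,\dot\zeta$ be the derivatives of $\vartheta,\zeta$ in the
direction $\beta$. They solve
\[
\kappa\dot\vartheta'+n\dot\vartheta=g_1:=(1-\vartheta)\beta_1-\vartheta\beta_2,
\qquad
-\kappa\dot\zeta'+n\dot\zeta=g_2:=(1-\zeta)\beta_2-\zeta\beta_1,
\]
with the same boundary conditions, and $\abs{g_i}\leq\abs\beta$. Multiplying by
$\dot\vartheta$ and $\dot\zeta$ shows that $\int n\dot\vartheta^2$ and
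$\int n\dot\zeta^2$ are at most $\int\abs\beta^2/n$. Since
$D^2Q_\kappa(X)(\beta,\beta)=\int\dot\zeta g_1+\dot\vartheta g_2$, the
Cauchy--Schwarz inequality gives (c).

The mass coordinate $s=\int^xn$ is injective outside a set of $n\,dx$-measure
zero, and it maps $n\,dx$ to Lebesgue measure on an interval. Writing
$\rho/n=r(s)$, we have
\[
Q_\kappa(X)=\iint_{s<s'}r(s)(1-r(s'))\,\kappa^{-1}e^{-(s'-s)/\kappa}\,ds\,ds'
\longrightarrow\int r(1-r)\,ds=Q_0(X).\qedhere
\]
\end{proof}

\subsection{Separation of high and low values}

We use It\^o's formula in a separable Hilbert space in the following form
\cite[\S27]{Metivier}. Let $X=X(0)+V+\sum_\ell\int\beta_\ell\,dW_\ell$, where
$V$ is adapted, c\`adl\`ag and of finite variation, with continuous part $V^c$.
If $Q$ is smooth with derivatives bounded on bounded sets, then
\[
dQ(X)=DQ(X)\,dV^c+\Delta Q(X)+\sum_\ell DQ(X)\beta_\ell\,dW_\ell
+\tfrac12\sum_\ell D^2Q(X)(\beta_\ell,\beta_\ell)\,dt,
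\]
where $\Delta Q(X)$ denotes the jumps of $Q(X)$.

\begin{proposition}[Weak traces in one dimension]\label{prop:oned}
Assume \textup{(B)}. On an event of probability one, every weak trace of $u$ is
a Dirac mass for almost every $x$.
\end{proposition}

\begin{proof}
Fix $\psi_1,\psi_2\in\Psi$ with $\max\supp\psi_2<\min\supp\psi_1$. Fix also
$\chi\in C_c^\infty(\cO)$ with $0\leq\chi\leq1$, and a bounded open interval
$U\supset\supp\chi$. Put
\begin{align*}
\rho&=\chi w_{\psi_1}(u),&J_1&=\chi f_{\psi_1}(\cdot,u),\\
\sigma&=\chi\bigl(w_{\psi_2}(\infty)-w_{\psi_2}(u)\bigr),&
J_2&=\chi\bigl(f_{\psi_2}(\cdot,\infty)-f_{\psi_2}(\cdot,u)\bigr).
\end{align*}
At each point, one of the pairs $(\rho,J_1)$ and $(\sigma,J_2)$ vanishes. Thus
\begin{equation}\label{eq:disjoint}
\rho\sigma=\rho J_2=\sigma J_1=0 .
\end{equation}
By \eqref{eq:quasi} and (B), the function $X=(\rho,\sigma)$ satisfies
\[
\partial_tX+\partial_xJ=m+\partial_t\sum_\ell\int_0^t\beta_\ell\,dW_\ell,
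\qquad
\beta_\ell=\chi\,b_\ell(\cdot,u)\bigl(\psi_1(u),-\psi_2(u)\bigr),
\]
where $m=(m_1,m_2)$ is almost surely a finite measure on $(0,T)\times U$. By
\eqref{eq:psi-square}, there is a deterministic $\Gamma\in L^1((0,T)\times U)$
with
\begin{equation}\label{eq:beta}
\sum_\ell\beta_{\ell,1}^2\leq\Gamma\rho,\qquad
\sum_\ell\beta_{\ell,2}^2\leq\Gamma\sigma .
\end{equation}

From now on, $X(t)$ and $X(t-)$ denote the weak right and left limits given by
Lemma~\ref{lem:weak}, with $X(T)=X(T-)$. They are nonnegative and uniformly
bounded. The process $X(t)$ is adapted, since it is a limit of averages over
$(t,t+1/j)$ and the filtration is right-continuous. By \eqref{eq:disjoint},
$Q_0(X(t))=0$ for almost every $t$.

Let a superscript $\varepsilon$ denote mollification in $x$. For small
$\varepsilon$, the $L^2(U)^2$-valued process $X^\varepsilon$ is of the form
required above, with
$V(t)=m^\varepsilon((0,t])-\int_0^t\partial_xJ^\varepsilon$. This process $V$ is
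adapted because it is a difference of adapted processes. By the Minkowski and
Cauchy--Schwarz inequalities, \eqref{eq:beta} also holds for
$\beta_\ell^\varepsilon$, $\Gamma^\varepsilon$, $\rho^\varepsilon$ and
$\sigma^\varepsilon$.

Apply It\^o's formula to $Q_\kappa(X^\varepsilon)$. Part (a) of
Lemma~\ref{lem:functional} controls the contribution of $m^\varepsilon$. It also
controls the jumps, because the cone of nonnegative pairs is convex. Parts (b)
and (c) control the flux and the second-order term. Almost surely, for all
$s<t$,
\begin{equation}\label{eq:ito}
\abs{Q_\kappa(X^\varepsilon(t))-Q_\kappa(X^\varepsilon(s))}
\leq\mathfrak m((s,t])+2\sup_{[0,T]}\abs{N_\kappa^\varepsilon}
+\frac1\kappa\int_0^T\!\!\int_U
\abs{\rho^\varepsilon J_2^\varepsilon-\sigma^\varepsilon J_1^\varepsilon}.
\end{equation}
Here $\mathfrak m(dt)=(\abs{m_1}+\abs{m_2})(dt\times U)+\norm{\Gamma(t)}_1dt$ is
a finite measure, and
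\[
N_\kappa^\varepsilon=\sum_\ell\int DQ_\kappa(X^\varepsilon)
\beta_\ell^\varepsilon\,dW_\ell .
\]
By (a) and \eqref{eq:beta},
\[
\sum_\ell\bigl(DQ_\kappa(X^\varepsilon)\beta_\ell^\varepsilon\bigr)^2
\leq\Bigl(\int\zeta\sqrt{\Gamma^\varepsilon\rho^\varepsilon}
+\vartheta\sqrt{\Gamma^\varepsilon\sigma^\varepsilon}\Bigr)^2
\leq4\norm{\Gamma(t)}_1\,Q_\kappa(X^\varepsilon).
\]

Let $\varepsilon$ and $\kappa$ run through fixed sequences tending to zero, and
put $Z_\kappa=\liminf_\varepsilon\sup\abs{N_\kappa^\varepsilon}$. Doob's
inequality and Fatou's lemma give
\[
\E Z_\kappa^2\leq16\,\E\int_0^T\norm{\Gamma(t)}_1\,Q_\kappa(X(t))\,dt .
\]
The right-hand side tends to zero by (d) and dominated convergence, since
$Q_\kappa(X)\leq\int\rho$. Hence $\liminf_\kappa Z_\kappa=0$ almost surely.

The last term of \eqref{eq:ito} tends to zero with $\varepsilon$. This follows
from \eqref{eq:disjoint}, because $J^\varepsilon\to J$ in $L^1$ and
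$X^\varepsilon\to X$ boundedly almost everywhere. Letting $\varepsilon\to0$ and
then $\kappa\to0$, we obtain, almost surely and for all $s<t$,
\[
\abs{Q_0(X(t))-Q_0(X(s))}\leq\mathfrak m((s,t]),\qquad
\abs{Q_0(X(t-))-Q_0(X(s))}\leq\mathfrak m((s,t)).
\]
For the second inequality, take left limits in \eqref{eq:ito} first.

Now let $t\downarrow s$ in the first inequality and $s\uparrow t$ in the second,
through times at which $Q_0(X)$ vanishes. We conclude that $Q_0$ vanishes on
every one-sided weak limit of $X$. Thus every weak trace satisfies
\[
\langle\nu_x,w_{\psi_1}\rangle\,
\langle\nu_x,w_{\psi_2}(\infty)-w_{\psi_2}\rangle=0
\quad\text{for almost every }x\in\{\chi>0\}.
\]
Almost surely, this holds for all pairs $\psi_1,\psi_2$ and for countably many
$\chi$ whose positivity sets cover $\cO$. If $\supp\nu_x$ contained two points,
a pair supported between them would make the product positive. Hence $\nu_x$ is
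a Dirac mass.
\end{proof}

\section{Measurability and convergence in mean}\label{sec:measurability}

Measurability is obtained from deterministic time averages, following
\cite{EKKM}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Lemma~\ref{lem:weak} and Proposition~\ref{prop:strength}
or~\ref{prop:oned} give $\Omega_0$ and all the traces. Put $v=\arctan u(0+)$ on
$\Omega_0\times\cO$ and $v=0$ elsewhere. For every ball $\mathsf B$, on
$\Omega_0$,
\[
\int_{\mathsf B}v\,dx=\lim_{j\to\infty}
j\int_0^{1/j}\!\!\int_{\mathsf B\cap\cO}\arctan u\,dx\,dt .
\]
The $j$th term is $\cF_{1/j}$-measurable, so the limit is $\cF_0$-measurable.
The mean $v_j(\omega,x)$ of $v$ over the ball of radius $1/j$ about $x$ is
therefore $\cF_0$-measurable in $\omega$. It is also continuous in $x$, and
hence jointly measurable. By the Lebesgue differentiation theorem,
$u_0=\tan(\limsup_jv_j)$ is a version of $u(0+)$. Uniqueness follows from
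\eqref{eq:strong} and Fubini's theorem.

(ii) By \eqref{eq:strong} and Fatou's lemma, each trace has $L^p(K)$ norm at
most $N_K$. Convergence in measure together with this bound gives convergence in
$L^r(K)$, by H\"older's inequality. The essential supremum in the statement is
measurable by Tonelli's theorem. It is bounded by a constant times $N_K^s$, so
dominated convergence applies.

(iii) At each interior time, the two traces have the same integrals against all
test functions, so they coincide. Put $\bar u(t)=u(t+)$ for $t<T$ and
$\bar u(T)=u(T-)$. Then $\bar u(t)=u(t)$ for almost every $t$. If
$\norm{u(t)-\bar u(t_0)}_{L^r(K)}\leq\varepsilon$ for almost every $t$ in a
neighborhood of $t_0$, then the same bound holds for $\bar u(t)$ at every $t$ in
that neighborhood. Hence $\bar u$ is continuous.
\end{proof}

\section{A smooth flux without a strong trace}\label{sec:counter}

\subsection{Connections and their cost}

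A \emph{grid function} on $\T^2=\R^2/\mathbb Z^2$ is a function that is constant
on the square cells of a uniform grid, of mesh $h$. A \emph{connection} from $v$
to $w$ consists of a flux $f\in C_c^\infty((0,1)\times\R;\R^2)$ and a weak
solution $u\in C([0,1];L^1(\T^2))$ of $\partial_tu+\diver_xf(t,u)=0$, with
$\abs u\leq3$, $u(0)=v$ and $u(1)=w$. Its \emph{cost} is
$\int\abs{m_k}((0,1)\times\T^2)\,dk$, with $m_k$ as in \eqref{eq:mk}. Let
$\mathfrak c(v,w)$ be the infimum of the costs.

A monotone change of time, with the corresponding change of flux, preserves the
cost. Costs add under concatenation, since $u$ is continuous in time. Thus
$\mathfrak c$ is symmetric and satisfies the triangle inequality.

Write $[v]_e$ for the absolute value of the jump of $v$ across a grid edge $e$.
The next lemma shows that moving mass between cells of equal value costs
nothing.

\begin{lemma}[Transport across edges]\label{lem:edges}
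Let $v,w$ be functions on the same grid with values in $[-2,2]$. Suppose that
$w$ arises from $v$ by moving a mass $q_e\in\R$ across each edge $e$. Then
\[
\mathfrak c(v,w)\leq\sum_e\abs{q_e}\max\{[v]_e,[w]_e\}.
\]
\end{lemma}

\begin{proof}
We first move mass across one edge, for states with values in $(-3,3)$. Let the
two cells be $(-h,0)\times(0,h)$ and $(0,h)\times(0,h)$. Their values
$\alpha,\beta$ are to become $\alpha-\varepsilon,\beta+\varepsilon$, with
$\varepsilon\neq0$.

Assume first that neither new value is a value of $v$. Choose
$F\in C_c^\infty(\R)$ that equals $\varepsilon h$ at the two new values and
vanishes at all values of $v$. Its $L^1$ norm can be made arbitrarily small. For
$0\leq t\leq1$, put
\[
u(t)=\begin{cases}
\alpha-\varepsilon&\text{on }(-th,0)\times(0,h),\\
\beta+\varepsilon&\text{on }(0,th)\times(0,h),\\
v&\text{elsewhere}.
\end{cases}
\]
Then $F(u)=\varepsilon h\1_{(-th,th)\times(0,h)}$, and
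$\partial_tu+\partial_1F(u)=0$. A smooth change of time, constant near both
ends, turns this into a connection. We have
\[
m_k=-\partial_t(u-k)^+-\partial_1\bigl(\1_{\{u>k\}}F(u)\bigr)
+F(k)\,\partial_1\1_{\{u>k\}} .
\]
The last term contributes at most $(h^{-1}+2h)\norm F_1$ to the cost. The sum of
the first two is carried by the three segments $\{x_1=0\}$ and $\{x_1=\pm th\}$,
$0<x_2<h$. On each segment its density is at most $\abs\varepsilon h$, and it
vanishes unless $k$ lies between the two adjacent values of $u$. The three jumps
have sizes $\abs{\alpha-\beta-2\varepsilon}$, $\abs\varepsilon$ and
$\abs\varepsilon$. Letting $\norm F_1\to0$, we get
$\mathfrak c(v,w)\leq h^2\abs\varepsilon(\abs{\alpha-\beta}+4\abs\varepsilon)$.

In general, choose $\varepsilon'$ strictly between $0$ and $\varepsilon$ so that
$\alpha-\varepsilon'$ and $\beta+\varepsilon'$ are values of neither $v$ nor
$w$. Connect both $v$ and $w$ to this intermediate state. By symmetry of
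$\mathfrak c$,
\begin{equation}\label{eq:one-edge}
\mathfrak c(v,w)\leq h^2\abs\varepsilon
\bigl(\abs{\alpha-\beta}+6\abs\varepsilon\bigr).
\end{equation}

For arbitrary $(q_e)$, perform $M$ rounds. In each round, move the mass $q_e/M$
across every edge $e$ in turn. All intermediate states lie within $O(1/M)$ of
the segment joining $v$ to $w$, in the uniform norm. Summing
\eqref{eq:one-edge} gives $\sum_e\abs{q_e}(\max\{[v]_e,[w]_e\}+O(1/M))$. Let
$M\to\infty$.
\end{proof}

\subsection{Turning a pattern of stripes}

For $n\geq2$, let $U_n$ be the $1$-periodic function equal to $(i-\frac12)/n$ on
$(\frac{i-1}n,\frac in)$, $1\leq i\leq n$.

\begin{lemma}[From horizontal to vertical stripes]\label{lem:turn}
We have $\mathfrak c\bigl(U_n(x_2),U_{2n}(x_1)\bigr)<3/n$.
\end{lemma}

\begin{proof}
Consider a function with values in $[0,1]$ that is constant on the squares of
side $1/n$. Let $S,S'$ be two squares in the same row whose values
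$\alpha,\beta$ satisfy $\abs{\alpha-\beta}=1/n$. We claim that these two values
can be exchanged with $\mathfrak c\leq2n^{-4}$.

Refine the grid to a mesh $h\leq1/(2n)$. Let $\mathcal C$ be the channel formed
by the small cells at the bottom of the row that lie strictly between $S$ and
$S'$. We apply Lemma~\ref{lem:edges} three times.

First, give each cell of $\mathcal C$ the value $\alpha$ by exchanging mass with
the cell above it. The values stay in $[-1,2]$. At most $1/h$ edges are used,
each with mass at most $h^2$ and jump at most $2$. This costs at most $2h$.

Second, exchange the values of $S$ and $S'$. Move the mass along a spanning tree
of the cells of $S$, through $\mathcal C$, and along a spanning tree of the
cells of $S'$. Both before and after the move, the jumps vanish on all edges
used, except the edge leaving $S$ and the edge entering $S'$. These carry mass
$n^{-3}$ and have jumps at most $1/n$. This costs at most $2n^{-4}$.

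Third, undo the first step, at cost at most $2h$. Letting $h\to0$ proves the
claim. The same claim holds for columns.

Suppose that a row contains each value of $U_n$ exactly once. Any permutation of
it is a product of at most $n(n-1)/2$ exchanges of consecutive values.
Permuting all $n$ rows therefore costs at most $1/n$, and likewise for columns.
Let $v$ take the $k$th value of $U_n$ on the square in position $(i,j)$, where
$k\equiv i+j\pmod n$. Then $v$ arises from $U_n(x_2)$ by permutations within
columns, and from $U_n(x_1)$ by permutations within rows. Hence
$\mathfrak c(U_n(x_2),U_n(x_1))\leq2/n$.

Finally, $U_{2n}(x_1)$ arises from $U_n(x_1)$ by moving mass from the left half
of each stripe to its right half. The total mass moved is $1/(8n)$ and the jumps
are at most $1/(2n)$. By Lemma~\ref{lem:edges}, this costs at most $1/(16n^2)$.
\end{proof}

\subsection{Iteration}

Compressing a connection in space makes its flux smaller and leaves its cost
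unchanged. This allows infinitely many connections to be joined smoothly.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
For $j\geq1$, Lemma~\ref{lem:turn} gives a connection $(f^j,u^j)$ from
$U_{2^{j+1}}(x_1)$ to $U_{2^j}(x_2)$ of cost less than $3\cdot2^{-j}$. Put
$t_j=2^{1-j}$. Let $i_j=1$ for odd $j$ and $i_j=2$ for even $j$, and let
$N_1<N_2<\cdots$ be positive integers. For $t\in[t_{j+1},t_j]$, write
$s=2^j(t-t_{j+1})$ and define
\begin{gather*}
u(t,x)=u^j\bigl(s,\,N_{j+1}x_{i_{j+1}},\,N_jx_{i_j}\bigr),\\
f_{i_{j+1}}(t,r)=\frac{2^j}{N_{j+1}}f_1^j(s,r),\qquad
f_{i_j}(t,r)=\frac{2^j}{N_j}f_2^j(s,r).
\end{gather*}
The pieces match, with $u(t_j,x)=U_{2^j}(N_jx_{i_j})$. Thus $u$ is a bounded
weak solution in $C((0,1];L^1(\T^2))$. The rescaling preserves the cost of each
piece, so $\int\abs{m_k}((0,1)\times\T^2)\,dk\leq3$. By \eqref{eq:Lambda},
$\mu_\psi=-\int\psi'(k)m_k\,dk$, so $u$ is a quasi-solution.

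The fluxes $f^j$ were fixed before the $N_j$. We may therefore choose $N_j$ so
large that the $C^j$ norm of $f$ on $[t_{j+1},t_j]\times\R$ is at most $2^{-j}$.
Since $f$ vanishes near each $t_j$, setting $f(0,\cdot)=0$ gives
$f\in C^\infty([0,1]\times\R;\R^2)$.

As $j\to\infty$, the functions $u(t_j)$ converge weakly to $\frac12$, whereas
$\norm{u(t_j)-\frac12}_{L^1(\T^2)}=\frac14$. Since $u$ is continuous for $t>0$,
a strong essential limit at $t=0$ would be the strong limit of $u(t_j)$. No such
limit exists.
\end{proof}

\end{document}
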